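\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title[$A_n$-types of $\SU(2)$-gauge groups]{The complete classification of $A_n$-types of $\SU(2)$-gauge groups over $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$A_n$-space, gauge group, mapping space, Hopf invariant, unstable Adams operation}
\subjclass[2020]{55P45 (primary), 54C35, 55Q25, 55Q40, 55R10 (secondary)}
\begin{abstract}
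We classify the gauge groups of principal $\SU(2)$-bundles over $S^4$ up to $A_n$-equivalence, for every $n$ and without localization.
The gauge groups with second Chern numbers $k$ and $k'$ are $A_n$-equivalent if and only if $(N_n,k)=(N_n,k')$, where $N_n$ is the product of $4^{\lceil n/2\rceil}$ and the powers $p^{\lfloor 2n/(p-1)\rfloor}$ of the odd primes.
For general $n$, the classification was previously known only away from $2$.
The main step is a secondary form of James's exponent theorem for $S^3$.
\end{abstract}
\maketitle

\section{Introduction}
Stasheff's \textit{$A_n$-spaces} \cite{Sta63} interpolate between spaces and topological groups.
Accordingly, $A_n$-equivalence of topological groups means homotopy equivalence for $n=1$, $H$-equivalence for $n=2$, and equivalence of classifying spaces for $n=\infty$.

We study this relation for gauge groups.
Let $P_k$ be the principal $\SU(2)$-bundle over $S^4$ with second Chern number $k$, and let $\G_k$ be its group of automorphisms covering the identity.
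Kono \cite{Kon91} proved that $\G_k$ and $\G_{k'}$ are homotopy equivalent if and only if $(12,k)=(12,k')$, where $(\ ,\ )$ is the greatest common divisor.
Crabb and Sutherland \cite{CS00} treated $n=2$, where $180$ takes the place of $12$.
The number of $A_n$-types is finite for each finite $n$ \cite{Tsu12a} and infinite for $n=\infty$ \cite{Tsk01}, \cite{Tsu12b}, \cite{KT16}.

Kishimoto and Kono \cite{KK10} translated the triviality of the adjoint bundle $\ad P_k$ as a fiberwise $A_n$-space into an extension problem over $S^4\times\HP^n$.
Let $a_n^{\mathrm{fw}}$ be the least positive $k$ for which $\ad P_k$ is $A_n$-trivial, and let $v_p$ be the $p$-adic valuation.
Tsutaya \cite{Tsu15} showed that the $A_n$-type of $\G_k$ depends only on $(a_n^{\mathrm{fw}},k)$, and that
\[
v_p(a_n^{\mathrm{fw}})=\left\lfloor \frac{2n}{p-1}\right\rfloor\quad(p\text{ odd}),\qquad n\leq v_2(a_n^{\mathrm{fw}})\leq 2n.
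\]
This gave a sufficient condition for $A_n$-equivalence, which he proved to be necessary when $v_2(k)\leq1$ \cite[Theorem 1.2]{Tsu15}.
Two questions were left at the prime $2$: the value of $v_2(a_n^{\mathrm{fw}})$, and which of the remaining gauge groups are actually distinct.

The aim of this paper is to answer both.
Put
\[
N_n=4^{\lceil n/2\rceil}\prod_{p\text{ odd prime}}p^{\lfloor 2n/(p-1)\rfloor},
\]
so that $N_1=12$, $N_2=180$, $N_3=15120$ and $N_4=226800$.
We first prove the following (Section \ref{sec:two}).

\begin{thm}\label{thm:order}
For every $n\geq1$ we have $a_n^{\mathrm{fw}}=N_n$.
Equivalently, the map $S^4\vee\HP^n\to\HP^\infty$ which has degree $k$ on $S^4$ and is the inclusion on $\HP^n$ extends over $S^4\times\HP^n$ if and only if $N_n$ divides $k$.
\end{thm}

From it we obtain the classification (Section \ref{sec:class}).

\begin{thm}\label{thm:main}
For every $n\geq1$ and all integers $k,k'$, the gauge groups $\G_k$ and $\G_{k'}$ are $A_n$-equivalent if and only if $(N_n,k)=(N_n,k')$.
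\end{thm}

The lower bound in Theorem \ref{thm:order} comes from quaternionic $K$-theory (Section \ref{sec:obst}).
The upper bound is harder, because the obstructions lie in the groups $\pi_{4m+2}(S^3)$, which are unknown in general.
James \cite{Jam57a} proved that $4$ annihilates their $2$-components, and this gives one factor $4$ for each cell of $\HP^n$.
We show that one factor $4$ is enough for two consecutive cells.
To do so, we keep track of the null-homotopy in James's proof and compare it with the conjugation action of $S^3$ (Sections \ref{sec:op}--\ref{sec:sec}).
The discrepancy is a single secondary operation, and an unstable Adams operation shows that it does not contribute to the obstruction.

Throughout, spaces are compactly generated and well-pointed.
\textbf{In Sections \ref{sec:op}--\ref{sec:two}, all spaces and groups are localized at $2$.}

\section{Obstructions to triviality of adjoint bundles}\label{sec:obst}
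Let $B=\HP^\infty$, and let $F_n$ be the component of the inclusion $i$ in the pointed mapping space $\Map_0(\HP^n,B)$.
Let $x_n\in\pi_3(F_n)$ be the image of the generator of $\pi_4(B)$ under the boundary map of the evaluation fibration.
Then $kx_n=0$ if and only if $(k,i)$ extends over $S^4\times\HP^n$.
By \cite{KK10} (see also \cite[Section 9]{Tsu15}), this holds if and only if $\ad P_k$ is $A_n$-trivial.
So $a_n^{\mathrm{fw}}$ is the order of $x_n$.
We will use the following case of \cite[Theorem 1.1]{Tsu15}.

\begin{thm}[\cite{Tsu15}]\label{thm:gcd}
If $Nx_n=0$ and $(N,k)=(N,k')$, then $\G_k$ and $\G_{k'}$ are $A_n$-equivalent.
\end{thm}

Restriction sends $x_n$ to $x_{n-1}$ and has fiber $\Omega^{4n}B$.
Thus there is an exact sequence
\[
\pi_{4n+2}(S^3)\longrightarrow\pi_3(F_n)\longrightarrow\pi_3(F_{n-1}),
\]
whose first map we write as $t\mapsto\langle t\rangle$.

We begin with the lower bound.
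Define $f(z)=\sum_l\epsilon_lz^l\in\mathbb{Q}[[z]]$ by $f(2\cosh t-2)=(\sinh t)/t$.
The $\epsilon_l$ are the numbers introduced by Tsukuda \cite{Tsk01}, and it is proved in \cite{Tsu12b} that
\begin{equation}\label{eq:eps}
v_2(\epsilon_l)=-l,\qquad v_p(\epsilon_{l(p-1)/2})=-l\quad(p\text{ odd}).
\end{equation}
For $m\geq2$ and $c\geq1$, let $Q_{m,c}=\HP^{m-1}\cup e^{4m}$, where the cell is attached by $c$ times the Hopf map.
Put $Q_{1,1}=S^4$, so that $Q_{m,1}=\HP^m$ for all $m$.
We call a map $S^4\times Q_{m,c}\to B_{(p)}$ a \textit{$k$-pairing} if it has degree $k$ on the first factor and its degree on $S^4\subset Q_{m,c}$ is a unit of $\Z_{(p)}$.

The next lemma refines Tsukuda's argument by using the quaternionic structure, as Feder and Gitler \cite{FG73} did for self-maps of $\HP^n$.

\begin{lem}\label{lem:K}
If a $k$-pairing $S^4\times Q_{m,c}\to B_{(p)}$ exists, then $kc\epsilon_m\in\Z_{(p)}$.
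If moreover $p=2$ and $m$ is odd, then $kc\epsilon_m\in2\Z_{(2)}$.
\end{lem}
\begin{proof}
We use $p$-local $K$-theory.
Let $Z$ be the pullback of the reduced tautological bundle, $z$ its restriction to $Q_{m,c}$, and $w$ the generator of $\tilde K(S^4)$.
The reduced tautological bundle has Chern character $2\cosh\sqrt y-2$ for a generator $y\in H^4(B)$.
The derivative of this series is $\sinh\sqrt y/\sqrt y$, and $w^2=0$, so
\[
Z=z+kw\,f(z).
\]
Since $1,z,\ldots,z^{m-1},z^m/c$ is a basis of $K(Q_{m,c})$, the first assertion follows, and also $k\epsilon_l\in\Z_{(p)}$ for $l<m$.

Let $p=2$ and $m$ be odd.
The classes $Z$, $z$ and $w$ are quaternionic.
Hence so are $wz^l$ for even $l$ and $2wz^l$ for odd $l$.
By induction, applied to the skeleta, $k\epsilon_l$ is even for odd $l<m$.
Therefore $k\epsilon_mwz^m$ is quaternionic.
All cells have dimension divisible by $4$, so $KSp\to K$ is injective on every subcomplex, and this class comes from $KSp$ of the top cell.
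The image of $\widetilde{KSp}(S^{4m+4})$ in $\tilde K(S^{4m+4})$ has index $2$ for odd $m$, which gives the second assertion.
\end{proof}

Applying the lemma to $\HP^m$ for all $m\leq n$ and using \eqref{eq:eps}, we get the following.

\begin{cor}\label{cor:lower}
The order of $x_n$ is divisible by $N_n$.
\end{cor}

For odd $r$, Sullivan \cite{Sul70} constructed a map $\psi:B\to B$ of degree $r^2$, which we take to be cellular.
Let $F_n'$ be the component of $\psi i$ in $\Map_0(\HP^n,B)$.
Postcomposition and precomposition with $\psi$ give maps $\psi_*,\psi^*:F_n\to F_n'$, which induce isomorphisms on $\pi_3$ at the primes not dividing $r$.
Write $\langle t\rangle'\in\pi_3(F_n')$ for the analogue of $\langle t\rangle$.
Then
\begin{equation}\label{eq:psi}
\psi_*x_n=r^2\psi^*x_n,\qquad\psi_*\langle t\rangle=r^2\langle t\rangle',\qquad\psi^*\langle t\rangle=r^{2n}\langle t\rangle'.
\end{equation}
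The first formula is the naturality of the evaluation fibration.
The second holds because $\Omega\psi$ is a self-map of degree $r^2$ of the $H$-space $S^3$.
The third holds because $\psi$ has degree $r^{2n}$ on the top cell of $\HP^n$.

The following bound is due to Tsutaya \cite[Corollary 9.2]{Tsu15}.
We give a different proof, which is a model for the argument at $2$.

\begin{prp}\label{prp:odd}
Localized at an odd prime $p$, we have $p^{\lfloor2n/(p-1)\rfloor}x_n=0$.
\end{prp}
\begin{proof}
By induction, $p^{\lfloor2(n-1)/(p-1)\rfloor}x_n=\langle t\rangle$ for some $t$.
Selick's theorem \cite{Sel78} gives $pt=0$, which finishes the proof if $p-1$ divides $2n$.
Otherwise, let $r$ be an odd primitive root modulo $p$.
By \eqref{eq:psi}, $(r^2-r^{2n+2})\langle t\rangle'=0$.
The coefficient is a unit, so $\langle t\rangle'=0$ and hence $\langle t\rangle=0$.
\end{proof}

\section{Operations on iterated loop spaces}\label{sec:op}
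\begin{dfn}
An \textit{operation} from $Z$ to $Z'$ of \textit{shift} $d$ and \textit{level} $l$ is a pointed map $\Omega^lZ\to\Omega^{l+d}Z'$.
Operations, and homotopies between them, are identified with their loops.
An operation or homotopy with source $S^3$ is \textit{elementary} if it has a representative of level $0$.
\end{dfn}

Thus we work in the colimit of the $\infty$-category of pointed spaces along the functor $\Omega$.
It has finite limits and $\Omega$ is invertible on it, so it is stable \cite[Corollary 1.4.2.27]{Lur}.
The map $S^3\langle3\rangle\to S^3$ is an equivalence there, and we suppress it.
An operation of level $l$ induces homomorphisms $\pi_N(Z)\to\pi_{N+d}(Z')$ for $N>l$.
Stable maps of spheres, such as $2$, $\eta$ and $\nu$, act by precomposition, and we call them \textit{scalars}.
Scalars commute coherently with every operation, since they can be placed on loop coordinates which the operation does not use.
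We omit the signs caused by permuting coordinates; they will not affect the conclusions.

Homotopies are considered up to homotopy relative to the ends.
Two null-homotopies $A,A'$ of an operation of shift $d$ have a difference $A-A'$ of shift $d+1$.
We will often use the \textit{interchange rule}: if $A$ is a null-homotopy of $f$ and $C:g\simeq g'$, then $Ag$ is equal to $fC$ followed by $Ag'$.
In particular, $Ag=fC$ when $g'=0$.

If $g$ is elementary of shift $d$ and $f$ has level at most $d$, then $fg$ is elementary.
The same holds if one of the two is a homotopy.
Since $\Omega^lS^3=\Omega^{l+1}B$, the scalar $\eta$ on $S^3$ has level $1$: it is precomposition with the Hopf map $\eta_2$.
We fix a null-homotopy $R$ of $2\eta_3$, which gives a null-homotopy of the scalar $2\eta$ of level $2$.
The scalar $2$ may be placed on any coordinate.
Two ways of moving it differ by a multiple of $\eta$, so the choice does not affect whether a homotopy of positive shift is elementary.

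Killing $\pi_2$ in James's fibration $S^2\to\Omega S^3\to\Omega S^5$, we obtain the homotopy fiber sequence
\begin{equation}\label{eq:EHP}
\Omega^2S^5\xrightarrow{\phi}S^3\xrightarrow{a}\Omega S^3\langle3\rangle\xrightarrow{H}\Omega S^5.
\end{equation}
Here $a$ represents $\eta_3$, the map $H$ is the James--Hopf invariant, and $\phi$ has degree $\pm2$ on the bottom cell.
Let $z$ be the canonical null-homotopy of $Ha$, which is elementary.
Let $e:S^3\to\Omega^2S^5$ be the double suspension.
Let $v:S^5\to\Omega S^3$ be adjoint to the commutator $S^3\wedge S^3\to S^3$, and put $u=ve$.
The shifts of $\phi,a,H,e,v,u$ are $-2,1,0,2,1,3$, respectively.

The commutator generates $\pi_6(S^3)$ \cite{Jam57b}.
From \cite{Tod62} we recall that $\pi_6(S^3)=\Z/4\{\nu'\}$ with $2\nu'=\eta_3^3$ and $H\nu'=\eta_5$, that $\pi_7(S^3)=\Z/2\{\nu'\eta_6\}$ and $\pi_8(S^3)=\Z/2\{\nu'\eta_6^2\}$, and that $\pi_{10}(S^3)=0$.
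It follows that
\begin{equation}\label{eq:low}
ua=\eta u,\qquad 2u=-\eta^2a,\qquad\phi e=\pm2,
\end{equation}
where the first two relations hold by elementary homotopies.
Moreover, \textit{the elementary classes from $S^3$ to itself of shift $4$ are $0$ and $\eta u$, and those of shift $5$ are $0$ and $\eta^2u$.}
We identify the scalars $\eta^3$ and $4\nu$; the homotopy between them is unique because $\pi_4^s=0$.

An elementary null-homotopy $b$ of $2a$ amounts to a map
\[
\rho:S^3\to\Map_0(\RP^2,S^3)=\Map_0(\Sigma\RP^2,B)
\]
which restricts to $a$ on $\RP^1$.

\begin{lem}\label{lem:moore}
If $b$ is an elementary null-homotopy of $2a$, then the null-homotopy $2\nu b$ of $4\nu a=\eta^3a$ is elementary.
\end{lem}
\begin{proof}
Let $i_0:S^2\to\Sigma\RP^2$ be the bottom cell.
The null-homotopy $2\nu b$ is obtained by applying $\rho$ to a stable null-homotopy of $i_0\eta^3$, so it suffices to desuspend the latter.
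The group $\pi_4(\Sigma\RP^2)$ is cyclic of order $4$, generated by a coextension $\tilde\eta$ of $\eta_3$ with $2\tilde\eta=i_0\eta_2^2$ (see \cite{Wu03}, \cite[Corollary 3.3]{MW10}).
Hence $i_0\eta_2^3=\tilde\eta\circ2\eta_4$ is already null in $\Sigma\RP^2$.
Two stable null-homotopies differ by an element of $\pi_6^s(\Sigma\RP^2)=\Z/2\{\tilde\eta\eta^2\}$, and this class also desuspends.
\end{proof}

\section{The Hopf invariant of $S^3$}\label{sec:hopf}
The first lemma is James's argument for the exponent \cite{Jam57a}, with the homotopy retained.

\begin{lem}\label{lem:james}
There are an operation $\theta:\Omega^2S^5\to\Omega S^3$ and a homotopy $K:2\simeq a\theta H$ on $\Omega^2S^3\langle3\rangle$ such that the null-homotopy
\[
b:\ 2a\overset{Ka}{\simeq}a\theta Ha\overset{a\theta z}{\simeq}0
\]
is elementary.
Moreover, $\theta e=a$.
\end{lem}
\begin{proof}
A reflection $\iota$ of $S^2$ acts on James's fibration by naturality, and hence on \eqref{eq:EHP}.
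On $\Omega S^5$ it acts by $\Omega\Sigma(\iota\wedge\iota)$, which is homotopic to the identity.
On $S^3$ it is homotopic to the identity, because $\iota\eta_2\simeq\eta_2$.
On $\Omega S^3\langle3\rangle$ it is homotopic to $-1$, because $\Sigma\iota$ is homotopic to the inversion of the group $S^3$.

Regard $\Omega^2S^3\langle3\rangle$ as the homotopy fiber of $\phi$, consisting of the pairs $(y,\gamma)$ with $\gamma$ a path from $\phi(y)$ to the basepoint.
By the first two homotopies, the equivariance of $\phi$ becomes a homotopy from $\phi$ to itself.
Since $S^3$ is a group, this has the form $(y,t)\mapsto\theta(y)(t)\cdot\phi(y)$ for a pointed map $\theta:\Omega^2S^5\to\Omega S^3$.
Thus $\Omega\iota$ is homotopic to $(y,\gamma)\mapsto(y,\theta(y)\cdot\gamma)$, that is, to $1+a\theta H$.
Over $y=*$, this homotopy is the loop of an elementary homotopy $\iota a\simeq a$.
The homotopy $\iota\simeq-1$ has level $1$, so its composite with $a$ is elementary too.
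Combining the two homotopies and changing the sign of $\theta$, we obtain $K$.

The class $\theta e$ is elementary, so it is $0$ or $a$.
Since $H\nu'=e(\eta_3)$, we have $a\theta e(\eta_3)=2\nu'\neq0$.
Hence $\theta e=a$.
\end{proof}

Put $\beta=\theta H$, which has shift $-1$.
Then $a\beta=2$, and so $2H=Ha\beta=0$ and $2\beta=0$.

Let $\mu_l:(S^2)^l\to\Omega S^3$ be the product of the inclusions.
The maps $\Sigma\mu_l$ exhibit $\Sigma\Omega S^3$ as a retract of $\bigvee_l\Sigma(S^2)^l$.
Therefore a map from $\Omega S^3$ to a loop space is determined up to homotopy by its composites with the $\mu_l$.
We use this first for a formula of the type found by Barcus and Barratt \cite{BB58}.

\begin{lem}\label{lem:BB}
After changing the sign of $v$ if necessary, there is a homotopy $W:vH\simeq\eta-a$ of level $1$.
\end{lem}
\begin{proof}
In $\pi_3$ of a wedge of $2$-spheres we have
\[
(\iota_1+\cdots+\iota_l)\circ\eta_2=\sum_i\iota_i\circ\eta_2+\sum_{i<j}[\iota_i,\iota_j].
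\]
Hence the composite of $\eta:\Omega^2B\to\Omega^3B$ with $\mu_l$ is $\sum_i\eta(y_i)+\sum_{i<j}[y_i,y_j]$, where the $y_i$ are the coordinates of $(S^2)^l$.
On $S^2$, both $\eta$ and $a$ represent the nonzero element of $\pi_4(S^3)$.
The map $[y_1,y_2]$ is adjoint to the commutator of $S^3$, so it is $v(y_1\wedge y_2)$ for a suitable sign of $v$.
Now $a$ and $v$ act on $\Omega S^3$ and $\Omega S^5$ by loop maps, and $H\mu_l=\prod_{i<j}y_i\wedge y_j$.
So $a+vH$ has the same composite with $\mu_l$ as $\eta$.
\end{proof}

The next relations are close in spirit to Cohen's decomposition of the fiber of the squaring map on $\Omega^2S^5$ \cite{Coh84} and to Richter's factorization of the squaring map through the double suspension \cite{Ric95}.
We need them for our particular $\beta$, so we prove them directly.

\begin{lem}\label{lem:beta}
We have $\eta\beta=2$ and $e\beta=\eta H$.
\end{lem}
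\begin{proof}
Let $\varepsilon=Hb-2z$, the difference of two null-homotopies of $2Ha$.
It is a class of shift $2$ from $S^3$ to $S^5$.

\textit{Step 1: $\varepsilon\beta=\eta H$.}
Let $s$ be the null-homotopy of $2H$ given by $HK$ followed by $z\beta$.
By the interchange rule, $Hb=sa$, so $\varepsilon\beta=sa\beta-2z\beta$.
Transport these two null-homotopies of $2Ha\beta$ along $K$.
They become the null-homotopies of $2\cdot2\cdot H$ obtained by applying $s$ to one factor $2$ and to the other.
So they differ by the self-homotopy of the scalar $2\cdot2$ which exchanges the factors.
This is a transposition of four points, and it represents $\eta$ (compare \cite[Corollary 3.7]{Tod62}).

\textit{Step 2: $\varepsilon=e+cH+2g_0$ for some operation $g_0$ and some map $c:S^5\to\Omega^2S^5$.}
Let $j:\RP^2\to S^2$ be the pinch map, and let $\rho$ correspond to $b$.
By the definition of $\varepsilon$, we have $H\rho=j^*\varepsilon$.
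The kernel of $j^*$ consists of the multiples of $2$, so it suffices to prove $H\rho=j^*(e+cH)$.

The operation $H\rho$ is a map $\RP^2\wedge\Omega S^3\to\Omega S^5$.
Let $P=\RP^2\wedge S^2$, and let $f:P\to\Omega S^3$ be adjoint to $\rho$.
For each point $p\in\RP^2$, the map $\Omega\rho(p)$ is multiplicative.
So the composite of $H\rho$ with $\mu_l$ is
\[
(p,y_1,\ldots,y_l)\longmapsto H\bigl(f(p,y_1)\cdots f(p,y_l)\bigr).
\]
It is pulled back, along the diagonal of $\RP^2$, from the class of $H\circ(f\cdots f)$ in $[P^l,\Omega S^5]$.
This class is uniquely an ordered product of classes $\Phi_I$ which factor through the smash products $P^{\wedge I}$, for nonempty $I\subset\{1,\ldots,l\}$.
Order the subsets by cardinality and then lexicographically.
Restriction to subproducts then shows that $\Phi_I$ depends only on $|I|$.

If $|I|\geq3$, the reduced diagonal $\RP^2\to(\RP^2)^{\wedge I}$ is null, so $\Phi_I$ does not contribute.
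If $|I|=2$, the reduced diagonal factors through $j$ and the bottom cell, so $\Phi_I$ contributes $j^*c$ for a fixed $c\in\pi_6(\Omega S^5)$.
If $|I|=1$, then $\Phi_I=Hf\in[P,\Omega S^5]=\Z/2$.
This is nonzero, since otherwise $f$ would lift to $S^2$ and an odd multiple of $\eta_2$ would have order $2$.
All the surviving terms factor through $j$, so they commute.
Their sum is the composite of $j^*(e+cH)$ with $\mu_l$, as required.

\textit{Step 3.}
Since $2\beta=0$, the first two steps give
\begin{equation}\label{eq:step3}
e\beta+cH\beta=\eta H.
\end{equation}
The class $c$ lies in $\pi_7(S^5)=\Z/2\{\eta_5^2\}$.
So $\theta c:S^5\to\Omega S^3$ has order at most $2$, and it is $0$ or $2v$.
Hence $\theta cH=0$.
Applying $\theta$ to \eqref{eq:step3} and using $\theta e=a$, we get $\eta\beta=a\beta=2$.

The map $Hv:S^5\to\Omega S^5$ represents $\eta_5$, so $c$ is $0$ or $(Hv)^2$.
By Lemma \ref{lem:BB}, $HvH=\eta H$, so $cH$ is $0$ or $\eta^2H$.
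Finally, $\eta^2H\beta=\eta H\cdot\eta\beta=2\eta H=0$, and \eqref{eq:step3} becomes $e\beta=\eta H$.
\end{proof}

Applying $v$ to the second relation, we can choose a homotopy
\[
L:u\beta\simeq\eta vH.
\]
Let $g$ be the class of shift $4$ given by the loop
\[
0\overset{u\theta z}{\simeq}u\theta Ha\overset{La}{\simeq}\eta vHa\overset{\eta vz}{\simeq}0.
\]

\begin{lem}\label{lem:g}
We have $\eta g\beta=0$ and $\eta^2u\beta=0$.
\end{lem}
\begin{proof}
The homotopy $L$ is a null-homotopy of $(u\theta-\eta v)H$.
Since \eqref{eq:EHP} is a cofiber sequence in our stable category, $L$ determines a factorization of $u\theta-\eta v$ through $\phi$.
This factorization is $u\theta-\eta v=\pm g\phi$, by the definition of $g$.
By \eqref{eq:low} and Lemma \ref{lem:james},
\[
2g=\pm g\phi e=\pm(u\theta e-\eta ve)=\pm(ua-\eta u)=0.
\]
As $\eta\beta=2$, we get $\eta g\beta=2g=0$ and $\eta^2u\beta=2\eta u=0$.
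\end{proof}

\section{A secondary form of the exponent theorem}\label{sec:sec}
James's theorem is expressed by the null-homotopy
\[
h:\ 4\overset{2K}{\simeq}2a\beta\overset{b\beta}{\simeq}0
\]
of the operation $4$ on $S^3$, which has level $2$.
The operation $4u$ has the two null-homotopies $hu$ and $uh$.
The operation $8\nu=2\eta^3$ has the null-homotopy $2\nu h$, and also the unique null-homotopy $R\eta^2$ which comes from the sphere spectrum.
Put
\[
\omega=2\nu h-R\eta^2,
\]
a class of shift $4$.

\begin{prp}\label{prp:key}
We have $hu-uh\equiv\omega$ modulo $\eta u$.
This holds at level $12$, and hence on $\pi_N(S^3)$ for all $N\geq13$.
\end{prp}
\begin{proof}
Fix elementary homotopies $ua\simeq\eta u$ and $\tau:2u\simeq-\eta^2a$.
Let $\Xi$ be the composite
\[
2u\overset{uK}{\simeq}ua\beta\simeq\eta u\beta\overset{\eta L}{\simeq}\eta^2vH\overset{\eta^2W}{\simeq}\eta^3-\eta^2a.
\]
There is a unique null-homotopy $q$ of $\eta^3$ such that $\Xi$, followed by $q$ on the first summand, is $\tau$.

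\textit{Step 1: $hu-uh\equiv\omega+2(q-\nu h)$ modulo $\eta u$.}
By definition, $uh$ is $2uK$ followed by $ub\beta$.
Both $ub$ and $Ru$ are elementary null-homotopies of $2ua\simeq2\eta u$, so they differ by $0$ or $\eta^2u$.
By Lemma \ref{lem:g}, we may replace $ub\beta$ with $Ru\beta$.
The interchange rule now shows that $uh$ is $2\Xi$ followed by $R(\eta^2-\eta a)$.

Let $U$ be the null-homotopy of $4u$ given by $2\tau$ followed by $-R\eta a$.
By the definition of $q$, we have $U-uh=2q-R\eta^2$.
The null-homotopy $U$ is elementary.
So is $hu$, since $h$ has level $2$ and $u$ has shift $3$.
Therefore $hu-U$ is $0$ or $\eta u$, and Step 1 follows.

\textit{Step 2: $2(q-\nu h)=0$.}
Since $2=a\beta$, we have
\[
2(q-\nu h)=(qa-\nu ha)\beta.
\]
By the interchange rule, $b\beta a=2a\theta z$, and hence $ha=2b$.
So $\nu ha$ is elementary by Lemma \ref{lem:moore}.

To compute $qa$, compose $\Xi$ with $a$.
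Each of the three middle terms then contains $Ha$, and is contracted by $z$.
With these contractions, $uKa$ becomes $ub$, and $\eta La$ becomes the loop $\eta g$.
Thus, up to the addition of $\eta g$, the homotopy $\Xi a$ is
\[
2ua\overset{ub}{\simeq}0\overset{\eta^2vz}{\simeq}\eta^2vHa\overset{\eta^2Wa}{\simeq}\eta^3a-\eta^2aa.
\]
This composite is elementary because $W$ has level $1$, and $\tau a$ is elementary as well.
So $qa$ is elementary up to the addition of $\eta g$.
Consequently $qa-\nu ha$ is $\eta g$ or $\eta g+\eta^2u$.
Both vanish when composed with $\beta$, by Lemma \ref{lem:g}.

\textit{Step 3: the level.}
The data $a$, $e$, $v$, $H$, $\phi$, $\theta$, $z$, $b$, $K$, $W$ and $h$ have level at most $2$.
Moving $2$, $\eta$ or $R$ past an operation requires at most three further coordinates.
The proof of Lemma \ref{lem:beta} uses only these scalars, and its identities of level at most $5$ are composed at most once on the right with $\beta$.
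So $L$ and $g$ can be taken to have level $6$.
The factorization through $\phi$ in Lemma \ref{lem:g} costs three more levels, and the composite with $e$ regains two.
The scalar $\nu$ is moved only past data of level at most $2$.
Six further coordinates suffice for it, since then $\pi_4^s$ and the group used in Lemma \ref{lem:moore} are in the stable range.
Hence $\Xi$, $q$ and $\nu h$ are defined at level $9$.
What remains is to move $2$ or $\eta$ past these classes or past $g$, and to compose once with $\beta$.
This keeps the level at most $12$.
\end{proof}

\section{The $2$-exponent of $a_n^{\mathrm{fw}}$}\label{sec:two}
Fix an odd integer $m\geq3$, and let $\Gamma$ be the fiber of $F_{m+1}\to F_{m-1}$.
Write $G=\SU(2)$.
Then $\Omega\Gamma$ is the space of sections of the adjoint bundle over $\HP^{m+1}$ which are trivial over $\HP^{m-1}$.
Equivalently, it is the space of pointed $G$-maps from $C=S^{4m+7}/S^{4m-1}$ to $G$, where $G$ acts on itself by conjugation.

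The complex $C$ has two free $G$-cells, of dimensions $4m$ and $4m+4$.
Its attaching map is in the stable range and has the form
\[
\gamma=\pm[G]+\lambda\nu\in\pi_3^s(G_+)=\pi_3^s(G)\oplus\pi_3^s.
\]
The first component is a generator because $H_{4m+3}(C)=0$.
The second is the attaching map of $\HP^{m+1}/\HP^{m-1}$.
Since $m$ is odd, $Sq^4$ acts nontrivially on this quotient, so $\lambda$ is odd.
The class $[G]$ acts on $\Omega^{4m}G$ by the pointwise commutator, that is, by $\pm u$.
Therefore $\Omega\Gamma$ is the homotopy fiber of
\[
d=\pm u+\lambda\nu:\Omega^{4m}S^3\longrightarrow\Omega^{4m+3}S^3.
\]

An element $\xi\in\pi_3(\Gamma)$ is thus represented by a pair $(\alpha,\sigma)$, consisting of a map $\alpha:S^{4m+2}\to S^3$ and a null-homotopy $\sigma$ of $d\alpha$.
The pairs with $\alpha$ constant give the classes $\langle t\rangle$ for $t\in\pi_{4m+6}(S^3)$.
Since $\eta\nu=0$, we have
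\begin{equation}\label{eq:etau}
\eta u\alpha=\eta d\alpha=0.
\end{equation}
In other words, every elementary class of shift $4$ vanishes on $\alpha$.

\begin{lem}\label{lem:four}
We have $4\xi=\pm\langle\omega\alpha\rangle$.
\end{lem}
\begin{proof}
Contracting $4\alpha$ by $h$, we get $4\xi=\langle4\sigma-dh\alpha\rangle$.
By the interchange rule, $4\sigma=hd\alpha$.
Since $h$ commutes with the scalar $\nu$, we have $hd-dh=\pm(hu-uh)$.
As $4m+2\geq14$, Proposition \ref{prp:key} and \eqref{eq:etau} give the result.
\end{proof}

Now let $\psi:B\to B$ have degree $9$, and let $\Gamma'$ be the fiber of $F'_{m+1}\to F'_{m-1}$.
Then $\psi_*$ and $\psi^*$ map $\Gamma$ to $\Gamma'$.

\begin{lem}\label{lem:adams}
There is a homomorphism $J:\pi_3(\Gamma)\to\pi_3(\Gamma')$ with $J\langle t\rangle=\langle t\rangle'$ such that
\[
\psi_*\xi=9J\xi,\qquad\psi^*\xi=9^m\bigl(J\xi\pm\lambda\langle\omega\alpha\rangle'\bigr).
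\]
\end{lem}
\begin{proof}
Let $C'$ be defined as $C$ was, but from the principal bundle classified by $\psi i$.
Its attaching map is $\gamma'=\pm9[G]+\lambda\nu$, and $\Omega\Gamma'$ is the homotopy fiber of $d'=\pm9u+\lambda\nu$.

The complement of $\HP^{m-1}$ in $\HP^{m+1}$ is a vector bundle over $S^4$.
Hence $\Omega\Gamma$ and $\Omega\Gamma'$ depend functorially on the restrictions $E$ and $E'$ of the two adjoint bundles to $S^4$, regarded as fiberwise pointed spaces.
The first summands of $d$ and $d'$ come from the clutching maps of $E$ and $E'$, and the common second summand comes from that of the vector bundle.
The clutching maps of $E$ and $E'$ are $\pm\nu'$ and $\pm9\nu'$ in $\pi_6(S^3)=\Z/4$, so they are homotopic.
This gives a fiberwise pointed map $E\to E'$ of degree $1$, and we let $J$ be the induced homomorphism.
It sends $(\alpha,\sigma)$ to $(\alpha,\sigma)$, where $d$ is identified with $d'$ by an elementary homotopy $u\simeq9u$.

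The homomorphism $\psi_*$ is induced by a fiberwise pointed map $E\to E'$ of degree $9$.
So is $9J$, as one sees by using the fiberwise ninth power map of $E$.
Two such maps differ by an element of $\pi_7(S^3)$.
The images of $\xi$ under the induced homomorphisms then differ by $0$ or $\langle\eta u\alpha\rangle'$.
By \eqref{eq:etau}, $\psi_*\xi=9J\xi$.

The homomorphism $\psi^*$ is induced by a $G$-map $C'\to C$ which has degrees $9^m$ and $9^{m+1}$ on the two cells.
Such a map is specified by a homotopy $9^m\gamma'\simeq9^{m+1}\gamma$.
The choices form a torsor under $\pi_4^s(G_+)=\{0,\eta[G]\}$, which acts trivially on the result by \eqref{eq:etau}.
So we may take the homotopy to be constant on the first component and to come from the null-homotopy of $8\nu$ on the second.
With this identification, $\psi^*\xi=(9^m\alpha,9^{m+1}\sigma)$, whereas $9^mJ\xi=(9^m\alpha,9^m\sigma)$ with the identification used for $J$.
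Therefore
\[
\psi^*\xi-9^mJ\xi=\pm9^m\langle8\sigma-A\alpha\rangle',
\]
where $A$ is a null-homotopy of $8d$ which is elementary on $8u$ and is $\lambda R\eta^2$ on $8\lambda\nu$.
By the interchange rule, $8\sigma=2hd\alpha$.
The null-homotopy $2hu$ is elementary, so the first summand of $d$ contributes nothing, by \eqref{eq:etau}.
The second contributes $\lambda(2\nu h-R\eta^2)\alpha=\lambda\omega\alpha$.
\end{proof}

\begin{prp}\label{prp:even}
Localized at $2$, we have $4^lx_{2l}=0$ for all $l\geq1$.
\end{prp}
\begin{proof}
The case $l=1$ follows from $\pi_6(S^3)=\Z/4$ and $\pi_{10}(S^3)=0$.
Suppose $4^lx_{2l}=0$, and put $m=2l+1$.
Then $4^lx_{m+1}$ is the image of some $\xi=(\alpha,\sigma)\in\pi_3(\Gamma)$.
By \eqref{eq:psi}, the element $\psi_*\xi-9\psi^*\xi$ maps to zero in $\pi_3(F'_{m+1})$.
By Lemma \ref{lem:adams}, it is equal to
\[
9(1-9^m)J\xi\pm9^{m+1}\lambda\langle\omega\alpha\rangle'.
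\]
Since $8$ divides $1-9^m$, Lemma \ref{lem:four} shows that the first term is an even multiple of $\langle\omega\alpha\rangle'$.
The second is an odd multiple.
Hence $\langle\omega\alpha\rangle'=0$ in $\pi_3(F'_{m+1})$.
As $\psi_*$ is an isomorphism, \eqref{eq:psi} gives $\langle\omega\alpha\rangle=0$ in $\pi_3(F_{m+1})$.
By Lemma \ref{lem:four} again, $4^{l+1}x_{m+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The class $x_n$ is a restriction of $x_{2\lceil n/2\rceil}$.
So Propositions \ref{prp:odd} and \ref{prp:even} show that $N_nx_n=0$ integrally.
By Corollary \ref{cor:lower}, the order of $x_n$ is exactly $N_n$.
\end{proof}

\section{$A_n$-types of the gauge groups}\label{sec:class}
Tsukuda \cite{Tsk01} and Tsutaya \cite{Tsu12a} distinguish gauge groups by the largest $m$ for which $kx_m$ vanishes at $p$.
By Theorem \ref{thm:order}, this invariant cannot separate $v_2(k)=2l$ from $v_2(k)=2l+1$.
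We therefore test against all the complexes $Q_{m,c}$.

\begin{lem}\label{lem:inv}
Suppose that $\G_k$ and $\G_{k'}$ are $A_n$-equivalent, and that $v_p(k)$ and $v_p(k')$ are at least $v_p(12)$.
If $m\leq n$ and a $k'$-pairing $S^4\times Q_{m,c}\to B_{(p)}$ exists, then a $k$-pairing exists.
\end{lem}
\begin{proof}
Write $Q=Q_{m,c}$, and let $\G_k^0$ be the identity component of $\G_k$.
By \cite{Got72} and \cite{HMR75}, the space $Y_k=(B\G_k^0)_{(p)}$ is the universal cover of the degree $k$ component of $\Map(S^4,B_{(p)})$.
Evaluation induces a homomorphism $\pi_4(Y_k)\to\pi_4(B_{(p)})=\Z_{(p)}$.
Its kernel is finite, and it is surjective because $kx_1$ vanishes at $p$.
So a $k$-pairing exists if and only if there is a map $Q\to Y_k$ whose restriction to $S^4$ generates $\pi_4(Y_k)$ modulo torsion.
The same holds for $k'$.

An $A_n$-equivalence $\G_{k'}^0\to\G_k^0$ gives a map from the $n$-th projective space $B_n\G_{k'}^0$ to $B\G_k^0$, whose restriction to $\Sigma\G_{k'}^0$ is adjoint to the equivalence \cite{Sta63}, \cite{Tsu16}.
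Put $X=(B_n\G_{k'}^0)_{(p)}$.
We obtain a map $X\to Y_k$, in addition to the canonical map $X\to Y_{k'}$.
Both are surjective on $\pi_4$, since their restrictions to the suspension are.
The group $\pi_4(X)$ has rank one, because $\G_{k'}^0$ is rationally $S^3$.
So both maps induce isomorphisms on $\pi_4$ modulo torsion.

The map $X\to Y_{k'}$ is the $n$-th Ganea fibration, and $Q$ has Lusternik--Schnirelmann category at most $m\leq n$.
Hence every map $Q\to Y_{k'}$ lifts to $X$.
Lifting the given map and composing with $X\to Y_k$, we obtain the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(N_n,k)=(N_n,k')$, the gauge groups are $A_n$-equivalent by Theorems \ref{thm:order} and \ref{thm:gcd}.

Conversely, suppose that they are $A_n$-equivalent and $(N_n,k)\neq(N_n,k')$.
Exchanging $k$ and $k'$ if necessary, we find a prime $p$ such that $s=v_p(k)$ satisfies
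\[
s<v_p(k'),\qquad s<v_p(N_n).
\]
Kono's theorem \cite{Kon91} gives $(12,k)=(12,k')$, and hence $s\geq v_p(12)$.
By Lemma \ref{lem:inv}, it suffices to find $m\leq n$ and $c$ such that $Q_{m,c}$ admits a $k'$-pairing but no $k$-pairing.

Let $p$ be odd.
Take $m=(s+1)(p-1)/2\leq n$ and $c=1$.
Then $v_p(k')\geq s+1=v_p(N_m)$, so a $k'$-pairing exists by Theorem \ref{thm:order}.
Since $v_p(k\epsilon_m)=-1$, there is no $k$-pairing by Lemma \ref{lem:K}.

Let $p=2$ and $s$ be odd.
Take $m=s\leq n$ and $c=1$.
Then $v_2(k')\geq m+1=v_2(N_m)$, so a $k'$-pairing exists.
Since $m$ is odd and $v_2(k\epsilon_m)=0$, there is no $k$-pairing.

Finally, let $p=2$ and $s$ be even, so that $s\geq2$.
Take $m=s+1\leq n$ and $c=2$.
Since $m$ is odd and $v_2(2k\epsilon_m)=0$, there is no $k$-pairing.
Write $k'=2k_0$.
Then $v_2(k_0)\geq s=v_2(N_{m-1})$, so $2$-locally $k_0x_m=\langle t\rangle$ for some $t\in\pi_{4m+2}(S^3)$.
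The natural map $Q_{m,2}\to\HP^m$ has degree $2$ on the top cell.
It therefore pulls $k'x_m=\langle2t\rangle$ back to the class given by $4t$, which is zero by James's theorem.
This pullback is the obstruction to extending $S^4\vee Q_{m,2}\to B_{(2)}$ over the product, so a $k'$-pairing exists.
\end{proof}

Counting the divisors of $N_n$ gives the number of types.

\begin{cor}
The gauge groups of principal $\SU(2)$-bundles over $S^4$ have exactly
\[
\left(2\left\lceil\frac n2\right\rceil+1\right)\prod_{p\text{ odd prime}}\left(\left\lfloor\frac{2n}{p-1}\right\rfloor+1\right)
\]
distinct $A_n$-types.
For $n=1,2,3,4$, these numbers are $6$, $18$, $80$ and $150$.
\end{cor}

\end{document}
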